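\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Degree-Square Tur\'an Problems for Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest sum of squared out-degrees in an $n$-vertex digraph that avoids a given tournament. Ai, Chen, Chen, Yan and Zhao raised this problem for the strong tournament on four vertices. We solve that case for all $n$, and we determine the maximum and the extremal digraph for every tournament on $r+1\ge4$ vertices when $n$ is large.

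The maximum is at most $(1-1/r)^2n^3$ for all $n$, which gives a degree-square version of the Brown--Harary theorem. For large $n$ the Tur\'an digraph is the unique extremal digraph, with one exception: if the tournament has four vertices and no sink, and $n\equiv1\pmod 3$, then it is better to turn one vertex into a sink.
\end{abstract}

\section{Introduction}\label{sec.intro}

Tur\'an's theorem~\cite{turan} says that the balanced complete $r$-partite graph has the most edges among $n$-vertex graphs with no clique on $r+1$ vertices. The corresponding questions for digraphs were first studied by Brown and Harary. Let $T_r(n)$ be the \emph{Tur\'an digraph}, in which $n$ vertices are split into $r$ parts as evenly as possible and vertices in different parts are joined by arcs in both directions. It contains no tournament on $r+1$ vertices, and it turns out to be extremal for each of them.

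\begin{theorem}[Brown--Harary, 1970~\cite{BH}]
Let $F$ be a tournament on $r+1\ge3$ vertices. An $n$-vertex digraph with no copy of $F$ has at most as many arcs as $T_r(n)$.
\end{theorem}

Brown, Erd\H os and Simonovits~\cite{BES} went on to describe asymptotically extremal digraphs for arbitrary forbidden families.

A second way to extend Tur\'an's theorem is to replace the number of edges by a sum of powers of the degrees. For undirected graphs, the degree majorization theorem of Erd\H os~\cite{erdos70} reduces this problem for cliques to complete multipartite graphs; see Caro and Yuster~\cite{CY} and Bollob\'as and Nikiforov~\cite{BN}. In digraphs, Erd\H os's argument applies to transitive tournaments, but it does not produce the backward arcs that other tournaments need. In this work we consider the following quantity.

\begin{definition}
For a digraph $G$ and a real $p>1$, let $q_p(G)=\sum_{v}d^+(v)^p$, and write $q=q_2$. Let $\ex_p(n,F)$ be the maximum of $q_p(G)$ over all $n$-vertex digraphs $G$ that are \emph{$F$-free}, that is, have no subdigraph isomorphic to $F$. We call $\ex_2(n,F)$ the \emph{degree-square Tur\'an number} of $F$.
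\end{definition}

This quantity has recently appeared in hypergraph Tur\'an theory. Lamaison~\cite{lamaison} showed that uniform Tur\'an densities of $3$-graphs are determined by palettes, and Lin, Wang, Zhou and Zhou~\cite{LWZZ} connected these densities with extremal problems for digraphs. Ai, Chen, Chen, Yan and Zhao~\cite{ACCYZ} reduced a family of finite palette problems to the computation of $\ex_2(n,F)$, and evaluated it for directed cycles and for the transitive triangle.

The analogue of the Brown--Harary theorem is false for the cyclic triangle. A transitive tournament avoids it and has $q=(1/3+o(1))n^3$, whereas $q(T_2(n))=(1/4+o(1))n^3$. As the next test case, the authors of~\cite[Section 9]{ACCYZ} propose the strongly connected tournament $R_4$ on four vertices. They point out that chains of complete blocks are no longer always extremal: for $n=5$ the chain gives $50$, while $T_3(5)$ gives $52$.

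Our first result settles this case. Let $T_3^+(n)$ be obtained from $T_3(n-1)$ by adding one vertex that receives an arc from every other vertex and sends none.

\begin{theorem}\label{thm.r4}
Let $n\ge1$, and let $\rho\in\{0,1,2\}$ be its residue modulo $3$. Then
\[
\ex_2(n,R_4)=\frac{4n^3-\rho(3n+1)}9 .
\]
The unique extremal digraph is $T_3^+(n)$ if $\rho=1$, and $T_3(n)$ otherwise.
\end{theorem}

The proof uses a structural fact special to $R_4$. Our main result needs no such information, and covers every tournament beyond the triangles.

\begin{theorem}\label{thm.main}
For every $r\ge3$ there is $n_0$ such that the following holds for all $n\ge n_0$ and all tournaments $F$ on $r+1$ vertices.
\begin{enumerate}[label=(\roman*)]
\item If $r=3$, $F$ has no sink, and $n\equiv1\pmod3$, then $\ex_2(n,F)=q(T_3^+(n))$.
\item Otherwise, $\ex_2(n,F)=q(T_r(n))$.
\end{enumerate}
In each case the stated digraph is the only extremal one, up to isomorphism.
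\end{theorem}

We do not compute $n_0$, but taking blowups gives a bound that holds for all $n$.

\begin{corollary}\label{cor.alln}
Let $F$ be a tournament on $r+1\ge4$ vertices. Then $\ex_2(n,F)\le(1-1/r)^2n^3$ for every $n$, with equality whenever $r$ divides $n$.
\end{corollary}

\begin{remark}
By the Cauchy--Schwarz inequality, Corollary~\ref{cor.alln} implies the Brown--Harary theorem for $r\ge3$ and $r\mid n$. For $r=3$ the exponent $2$ cannot be raised; see Section~\ref{sec.exponents}.
\end{remark}

To prove Theorem~\ref{thm.main}, we use Zykov symmetrization~\cite{zykov} to pass to a blowup of a digraph with complete underlying graph, and then play a weighted degree condition against a set of vertices that cannot be enlarged. This is the scheme of Brown, Erd\H os and Simonovits~\cite{BES}, which Mani and Yu~\cite{MY} adapted to edges of two different weights. In our setting the weight of an arc depends on the out-degree of its tail, which is not known in advance and may be close to zero. We deal with this by comparing the weights with a quadratic polynomial, chosen so that the unknown number of arcs cancels. The set of vertices is selected by a potential function, as in Favaron's work on $k$-domination~\cite{favaron}.

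One question that we leave open concerns higher exponents. Is $T_r(n)$ asymptotically extremal for $\ex_p(n,F)$, for every tournament $F$ on $r+1$ vertices, whenever $p\le r-1$? This range would be best possible, and Corollary~\ref{cor.alln} gives a positive answer for $r=3$.

\subsection*{Organization}
Section~\ref{sec.prelims} sets up the symmetrization and treats transitive tournaments. We prove Theorem~\ref{thm.r4} in Section~\ref{sec.r4}, and Theorem~\ref{thm.main} with its consequences in Section~\ref{sec.main}. Section~\ref{sec.exponents} shows how the picture changes for larger exponents.

\section{Preliminaries}\label{sec.prelims}

\begin{notation}
Digraphs have no loops or parallel arcs, but may contain both $u\to v$ and $v\to u$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods, and $d(v)=|N^+(v)|$. We write $u\not\to v$ if there is no arc from $u$ to $v$; in particular $v\not\to v$.

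Two vertices are \emph{adjacent} if at least one arc joins them, and a digraph is \emph{semicomplete} if any two of its vertices are adjacent. If exactly one arc joins $u$ and $v$, we call it a \emph{single arc}, and call $u$ and $v$ \emph{single neighbors}. A \emph{sink} is a vertex of out-degree zero.

Asymptotic notation refers to $n\to\infty$, and the error terms depend only on fixed parameters such as $r$.
\end{notation}

\subsection{Symmetrization}

Two vertices are \emph{twins} if they have the same in-neighborhood and the same out-neighborhood. Each twin class is an independent set. A copy of a tournament $F$ uses at most one vertex from each class, so adding a twin of an existing vertex keeps a digraph $F$-free.

\begin{definition}
A digraph is \emph{symmetrized} if any two vertices in different twin classes are adjacent. Equivalently, it is a blowup of a semicomplete digraph.
\end{definition}

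\begin{lemma}[Symmetrization]\label{lem.symm}
Let $F$ be a tournament and $p>1$.
\begin{enumerate}[label=(\roman*)]
\item Some extremal digraph for $\ex_p(n,F)$ is symmetrized.
\item Let $T$ be $T_r(n)$, or $T_3^+(n)$ with $n\ge4$. If every symmetrized extremal digraph is isomorphic to $T$, then so is every extremal digraph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be extremal and not symmetrized, and let $A,B$ be distinct twin classes with no arcs between them. Obtain $G_A$ by turning the vertices of $B$ into twins of those of $A$, and define $G_B$ similarly. Both digraphs are $F$-free and have fewer twin classes than $G$.

Put $\alpha=|A|/(|A|+|B|)$. Every $u\notin A\cup B$ satisfies
\[
d_G(u)=\alpha\, d_{G_A}(u)+(1-\alpha)\,d_{G_B}(u).
\]
The contribution of $A\cup B$ to $q_p(G)$ is the same convex combination of its contributions to $q_p(G_A)$ and $q_p(G_B)$. By strict convexity of $t\mapsto t^p$,
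\[
q_p(G)\le\alpha\, q_p(G_A)+(1-\alpha)\,q_p(G_B),
\]
with equality only if $N^-(A)=N^-(B)$. Since $G$ is extremal, equality holds and both $G_A$ and $G_B$ are extremal. Iterating proves (i).

For (ii), suppose that some extremal digraph is not symmetrized, and let $G$ be such a digraph with the fewest twin classes. Then $G_A$ and $G_B$ are symmetrized, so both are isomorphic to $T$. It suffices to show that $N^+(A)=N^+(B)$, since then $A$ and $B$ would be the same class.

If $T=T_r(n)$, then $N^+(A)=N^-(A)=N^-(B)=N^+(B)$. If $T=T_3^+(n)$, then $T$ has a unique sink, and this sink has no twin. So in both $G_A$ and $G_B$ the sink lies outside $A\cup B$. Vertices outside $A\cup B$ have the same out-neighborhoods in the two digraphs, so the sink is the same vertex $z$ in both. Hence $N^+(A)=N^-(A)\cup\{z\}=N^-(B)\cup\{z\}=N^+(B)$.
\end{proof}

\subsection{Multipartite digraphs and transitive tournaments}

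Throughout, let
\[
f(t)=t(n-t)^2 .
\]
An independent set of size $t$ contributes at most $f(t)$ to $q(G)$.

\begin{lemma}\label{lem.balance}
If $n_1,\dots,n_r$ are nonnegative integers with sum $n$, then $\sum_i f(n_i)\le q(T_r(n))$. Equality holds only if any two of the $n_i$ differ by at most one.
\end{lemma}

\begin{proof}
If $a+b=s\le n$, then $f(a)+f(b)=n^2s-2ns^2+s^3+(4n-3s)ab$. For fixed $s$ this is strictly increasing in $ab$.
\end{proof}

The transitive case follows from Erd\H os's argument~\cite{erdos70}, which we include for completeness.

\begin{proposition}\label{prop.transitive}
Let $n\ge r\ge2$ and let $F$ be the transitive tournament on $r+1$ vertices. Then $T_r(n)$ is the unique extremal digraph for $\ex_2(n,F)$.
\end{proposition}

\begin{proof}
Let $G$ be $F$-free and put $W_0=V(G)$. While $W_{i-1}$ is nonempty, choose $v_i\in W_{i-1}$ with the largest out-degree in $G$, and put $W_i=W_{i-1}\cap N^+(v_i)$ and $V_i=W_{i-1}\setminus W_i$. The chosen vertices span a transitive tournament, so the process stops after at most $r$ steps. Every $u\in V_i$ has $d(u)\le d(v_i)\le n-|V_i|$. Lemma~\ref{lem.balance} now gives $q(G)\le q(T_r(n))$.

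If equality holds, then there are $r$ nearly equal parts, and $d(u)=n-|V_i|$ for all $u\in V_i$. We show by downward induction on $i$ that $V_i$ is independent, so that each of its vertices sends arcs to all vertices outside $V_i$. Suppose that $u\to u'$ is an arc in $V_i$, and pick $w_j\in V_j$ for each $j>i$. Then $v_1,\dots,v_{i-1},w_{i+1},\dots,w_r,u,u'$ span a copy of $F$ in this order, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm.r4}}\label{sec.r4}

We use Moon's theorem in the following form: a strongly connected semicomplete digraph on $m\ge3$ vertices has a directed cycle of each length from $3$ to $m$; see~\cite[Section 1.5]{BG}. A directed $4$-cycle in a semicomplete digraph extends to a strong tournament on its four vertices, and $R_4$ is the only such tournament. So every strong component of an $R_4$-free semicomplete digraph has at most three vertices.

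The strong components of a semicomplete digraph are linearly ordered, with no arcs from later components to earlier ones. Looking at the first component gives the following.

\begin{lemma}\label{lem.first}
A nonempty symmetrized $R_4$-free digraph has a nonempty set $U$, which is the union of at most three twin classes, such that no arc enters $U$ from outside.
\end{lemma}

We also record the expansion
\begin{equation}\label{eq.expand}
f\Bigl(\frac n3+e\Bigr)=\frac{4n^3}{27}-\psi(e),\qquad\text{where }\psi(e)=e^2(n-e).
\end{equation}
The function $\psi$ decreases for $e\le0$ and increases on $[0,2n/3]$.

\begin{proof}[Proof of Theorem~\ref{thm.r4}]
Put $\beta=\rho(3n+1)/9$. The digraphs in the statement are $R_4$-free, since $R_4$ has no sink. By~\eqref{eq.expand} they have $q=4n^3/9-\beta$. The theorem is trivial for $n\le3$, so let $n\ge4$ and use induction. By Lemma~\ref{lem.symm}, it is enough to identify the symmetrized extremal digraphs. Let $G$ be one.

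Take $U$ from Lemma~\ref{lem.first}. Let its classes have sizes $n_1,n_2,n_3\ge0$, and put $s=n-|U|$ and $e_i=n_i-n/3$. Then $e_1+e_2+e_3=-s$ and $e_i\le 2n/3$. As no arc enters $U$,
\begin{equation}\label{eq.recursion}
q(G)\le\frac{4n^3}9-\sum_i\psi(e_i)+q(G-U).
\end{equation}
Equality holds only if each vertex of $U$ sends arcs to all vertices outside its class.

Suppose first that $s\ge2$, and put $e_0=-s/3$. For $e\le2n/3$,
\[
\psi(e)-\psi(e_0)-\psi'(e_0)(e-e_0)=(e-e_0)^2(n-e-2e_0)\ge0 .
\]
Thus $\sum_i\psi(e_i)\ge3\psi(e_0)$. By induction $q(G-U)\le4s^3/9$, so
\[
\frac{4n^3}9-q(G)\ge\frac{s^2}3\Bigl(n+\frac s3\Bigr)-\frac{4s^3}9=\frac{s^2(n-s)}3\ge\frac{4(n-2)}3>\beta .
\]
Here we used that $s^2(n-s)$ is smallest on $[2,n-1]$ at an endpoint, and that $(n-1)^2\ge4(n-2)$. The last inequality reads $8/3>13/9$ for $n=4$, and follows from $\beta\le(6n+2)/9$ for $n\ge5$. This contradicts the extremality of $G$.

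Hence $s\le1$ and $q(G-U)=0$. We now bound $\sum_i\psi(e_i)$ in each residue class.
\begin{itemize}
\item If $\rho=0$, then $\sum_i\psi(e_i)\ge0=\beta$, with equality only if all $e_i=0$.
\item If $\rho=1$, then $e_i\in-\frac13+\mathbb Z$ and $\psi(-\frac13)<\psi(\frac23)$. So $\sum_i\psi(e_i)\ge3\psi(-\frac13)=\beta$, with equality only if all $e_i=-\frac13$. In that case $s=1$.
\item If $\rho=2$, then $e_i\in\frac13+\mathbb Z$ and $\psi(\frac13)<\psi(-\frac23)$. The $e_i$ have nonpositive sum, so one of them is at most $-\frac23$. So $\sum_i\psi(e_i)\ge2\psi(\frac13)+\psi(-\frac23)=\beta$, with equality only for the values $\frac13,\frac13,-\frac23$. In that case $s=0$.
\end{itemize}
Since $G$ is extremal, equality holds here and in~\eqref{eq.recursion}. So $G$ is the stated digraph.
\end{proof}

\section{Arbitrary tournaments}\label{sec.main}

This section proves Theorem~\ref{thm.main}. By Proposition~\ref{prop.transitive}, we may assume that $F$ is not transitive. Fix $r\ge3$, let $n$ be large, and let $G$ be a symmetrized extremal digraph for $\ex_2(n,F)$. Write $\EE$ for the average over a uniformly random vertex $u$, and put
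\[
\delta=1-\frac1r,\qquad x(u)=\frac{d(u)}n,\qquad a=\EE\,x(u),\qquad\lambda=\EE\,x(u)^2=\frac{q(G)}{n^3}.
\]
Comparing $G$ with $T_r(n)$ gives $\lambda\ge\delta^2-o(1)$.

\subsection{A weighted degree condition}

In an extremal digraph, no vertex can contribute much less than the average.

\begin{lemma}\label{lem.degree}
Every vertex $v$ satisfies
\begin{equation}\label{eq.degree}
x(v)^2+2\,\EE\bigl[x(u)\one_{u\to v}\bigr]\ge3\lambda-\frac5n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(v)=d(v)^2+2\sum_{u\to v}d(u)$. Then $\sum_v\ell(v)=3q(G)$, so some vertex $w$ has $\ell(w)\ge3\lambda n^2$. Let $v\ne w$. Deleting $v$ lowers $q$ by at most $\ell(v)$, and lowers each remaining out-degree by at most one. Adding a twin of $w$ afterwards raises $q$ by at least
\[
d(w)^2-2n+\sum_{u\to w,\ u\ne v}\bigl(2d(u)-1\bigr)\ge\ell(w)-5n .
\]
The new digraph is $F$-free, so $\ell(v)\ge\ell(w)-5n$. Now divide by $n^2$.
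\end{proof}

It is convenient to restate this in terms of the missing arcs.

\begin{definition}
The \emph{cost} of a vertex $u$ at a vertex $v$ is
\[
c(u,v)=\bigl(1+x(v)\bigr)\one_{v\not\to u}+2x(u)\one_{u\not\to v}.
\]
For a set $K$ of vertices, let $c(u,K)=\sum_{v\in K}c(u,v)$. We also define
\[
h(x)=1+3x-\gamma(x-\delta)^2,\qquad\text{where }\gamma=\frac{2r-3}{2\delta},
\]
and write $\EE h$ for $\EE\,h(x(u))$.
\end{definition}

\begin{lemma}[Average cost]\label{lem.cost}
If $|K|\le k\le r$, then $\EE\,c(u,K)\le\frac kr\,\EE h+o(1)$.
\end{lemma}

\begin{proof}
Since $\EE\,\one_{v\not\to u}=1-x(v)$, inequality~\eqref{eq.degree} gives
\[
0\le\EE\,c(u,v)=1-x(v)^2+2a-2\,\EE\bigl[x(u)\one_{u\to v}\bigr]\le1+2a-3\lambda+\frac5n
\]
for every $v$. Hence $\EE\,c(u,K)\le k(1+2a-3\lambda)+o(1)$.

The choice of $\gamma$ gives $h(x)=1-\gamma\delta^2+2rx-\gamma x^2$ and $1+3r\delta^2-2\gamma\delta^2=r$. Therefore
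\[
r(1+2a-3\lambda)=\EE h+(3r-\gamma)(\delta^2-\lambda).
\]
As $\gamma<r$ and $\lambda\ge\delta^2-o(1)$, the right-hand side is at most $\EE h+o(1)$.
\end{proof}

To bound costs from below, we need the vertices of $K$ to have large out-degree. Let
\[
\tau_0=1-\frac5{2r}+\frac3{4r^2}.
\]
For $r\ge4$ we have
\[
r^4\Bigl(\frac{(r-1)(r-3)}{r^2}-\tau_0^2\Bigr)=r(r-1)\Bigl(r-\frac{15}4\Bigr)-\frac9{16}>0,
\]
so we can fix $\tau$ with $\tau_0<\tau<\sqrt{(r-1)(r-3)}/r$. For $r=3$ we have $\tau_0=1/4$, and we fix $\tau=0.255$. Call a vertex $v$ \emph{high} if $x(v)\ge\tau$.

\begin{lemma}\label{lem.high}
If $r\ge4$, then every vertex is high.
\end{lemma}

\begin{proof}
By~\eqref{eq.degree} and $a\le\sqrt\lambda$, we have $x(v)^2\ge3\lambda-2\sqrt\lambda-o(1)$. The function $3y^2-2y$ increases for $y\ge1/3$. So $x(v)^2\ge3\delta^2-2\delta-o(1)=(r-1)(r-3)/r^2-o(1)$.
\end{proof}

Put $m(x)=\min\{1+\tau,\,2x\}$. If $v$ is high and $u$ is a single neighbor of $v$, then $c(u,v)\ge m(x(u))$. The next lemma compares two and three such costs with $h$.

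\begin{lemma}\label{lem.poly}
There is $\eps\in(0,1]$, depending only on $r$, such that for all $x\in[0,1]$,
\[
2m(x)\ge\delta h(x)+\eps x^2\qquad\text{and}\qquad3m(x)\ge h(x)+\eps x^2 .
\]
\end{lemma}

\begin{proof}
The function $\delta h(x)=\delta(1+3x)-(r-\frac32)(x-\delta)^2$ is concave and has derivative $1$ at $x=1$. So on $[0,1]$ it is at most $\delta h(1)=2(1+\tau_0)$, which is less than $2(1+\tau)$. Next, with $t=x-\delta$,
\[
4x-\delta h(x)=\frac{3(r-1)}{r^2}+\Bigl(1+\frac3r\Bigr)t+\Bigl(r-\frac32\Bigr)t^2 .
\]
The discriminant of this quadratic is $-(r-3)(11r-3)/r^2$. For $r\ge4$ the quadratic is therefore bounded below by a positive constant, and for $r=3$ it equals $\frac32x^2$. This proves the first inequality.

If $h(x)\ge0$, the second inequality follows from the first, because $\frac32\delta\ge1$. If $h(x)<0$, it follows from $m(x)\ge x$.
\end{proof}

\subsection{Choosing a core}

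We first describe some configurations that force a copy of $F$. We use the theorem of Havet and Thomass\'e~\cite{HT} that every tournament contains every orientation of a Hamiltonian path, apart from three exceptions on $3$, $5$ and $7$ vertices. We only need it for four vertices.

\begin{lemma}[Embedding]\label{lem.embed}
Let $Q$ be a set of $r+1$ pairwise adjacent vertices in a digraph, and let $S$ be the digraph on $Q$ formed by the single arcs. Suppose that all components of the underlying graph of $S$ have at most two vertices, except possibly one, which is a triangle or a path on at most four vertices. Then $Q$ spans a copy of $F$.
\end{lemma}

\begin{proof}
The tournament $F$ contains a cyclic triangle, as it is not transitive. Since it has at least four vertices, it also contains a transitive triangle and every oriented path on at most four vertices. So the exceptional component of $S$ embeds in $F$. The other components can be placed greedily, since any two unused vertices of $F$ are joined by an arc.

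We obtain a bijection $Q\to V(F)$ that sends each single arc to an arc of $F$. All other pairs in $Q$ carry both arcs, so the inverse of this bijection embeds $F$.
\end{proof}

For $K\subseteq V(G)$, let $e(K)$ be the number of single arcs inside $K$. Among all sets of high vertices that contain no two twins, fix a set $K$ maximizing
\[
3|K|-2e(K).
\]
We call $K$ the \emph{core}. A vertex is \emph{covered} if its twin class meets $K$. Since $G$ is symmetrized, the vertices of $K$ are pairwise adjacent, and an uncovered vertex is adjacent to all of them. A covered vertex $u$ has the same out-degree as its twin in $K$, so
\begin{equation}\label{eq.covered}
c(u,K)\ge1+3x(u)\qquad\text{for every covered }u .
\end{equation}

\begin{lemma}\label{lem.core}
The core has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every uncovered high vertex has at least two single neighbors in $K$.
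\item $|K|\le r$.
\item If $|K|=r$, then every uncovered vertex has at least three single neighbors in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a vertex that violates (i) would increase $3|K|-2e(K)$. So would deleting a vertex of $K$ with two or more single neighbors in $K$. Hence (i) holds, and the single arcs in $K$ form a matching. Lemma~\ref{lem.embed} then gives (ii).

For (iii), let $u$ be an uncovered vertex with at most two single neighbors in $K$, and consider the single arcs in $K\cup\{u\}$. The component of $u$ is a triangle or a path on at most five vertices, and all other components have at most two vertices. By Lemma~\ref{lem.embed}, the component of $u$ must be a path $w,v,u,v',w'$ on five vertices. Then $r\ge4$, so $u$ is high by Lemma~\ref{lem.high}. Replacing $v$ and $v'$ by $u$ lowers $|K|$ by one and $e(K)$ by two. This increases $3|K|-2e(K)$, a contradiction.
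\end{proof}

\begin{lemma}\label{lem.size}
The core has exactly $r$ vertices.
\end{lemma}

\begin{proof}
Suppose that $|K|\le r-1$. By Lemma~\ref{lem.cost},
\begin{equation}\label{eq.small}
\EE\,c(u,K)\le\delta\,\EE h+o(1).
\end{equation}
Every high vertex $u$ has $c(u,K)\ge2m(x(u))$. For uncovered $u$ this follows from Lemma~\ref{lem.core}(i), and for covered $u$ from~\eqref{eq.covered} and $1+3x\ge4x$. If all vertices are high, Lemma~\ref{lem.poly} gives $\EE\,c(u,K)\ge\delta\,\EE h+\eps\lambda$, which contradicts~\eqref{eq.small}.

So some vertex is not high, and hence $r=3$. Applying~\eqref{eq.degree} to this vertex gives $2a\ge3\lambda-\tau^2-o(1)$. Put $t(u)=x(u)-\frac23$. Since $\lambda\ge\frac49-o(1)$,
\begin{equation}\label{eq.variance}
\EE\,t^2=\lambda-\frac43a+\frac49\le\frac49-\lambda+\frac23\tau^2+o(1)\le\frac23\tau^2+o(1).
\end{equation}

Let $P(t)=\frac73+2t-9t^2$. We claim that $c(u,K)\ge P(t(u))$ for every vertex $u$. If $u$ is not high, then $t(u)<-0.411$. As $P$ increases for $t<\frac19$ and $P(-0.411)<0$, the claim holds in this case. If $u$ is high, the claim follows from $c(u,K)\ge2m(x(u))$ and the inequalities
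\[
P(t)\le\frac{22}9<2(1+\tau),\qquad 4\Bigl(t+\frac23\Bigr)-P(t)=\frac13+2t+9t^2>0 .
\]

For $r=3$ we have $\delta h(x)=2+2t-\frac32t^2$, where $t=x-\frac23$. So the claim and~\eqref{eq.variance} give
\[
\EE\,c(u,K)-\delta\,\EE h\ge\frac13-\frac{15}2\,\EE\,t^2\ge\frac13-5\tau^2-o(1).
\]
Since $\frac13-5\tau^2>0.008$, this again contradicts~\eqref{eq.small}.
\end{proof}

\subsection{The extremal structure}

Let $V_1,\dots,V_r$ be the twin classes that meet $K$, and put $n_i=|V_i|$. Let $Z$ be the set of uncovered vertices.

\begin{proposition}\label{prop.structure}
We have $n_i=n/r+o(n)$ for every $i$, and all arcs between distinct classes $V_i$ are present. If $Z$ is nonempty, then $r=3$, and each vertex of $Z$ receives arcs from all of $V_1\cup V_2\cup V_3$ and sends no arc to this set.
\end{proposition}

\begin{proof}
A covered vertex has $c(u,K)\ge h(x(u))+\gamma(x(u)-\delta)^2$, by~\eqref{eq.covered}. An uncovered vertex has
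\[
c(u,K)\ge3m(x(u))\ge h(x(u))+\eps x(u)^2,
\]
by Lemmas~\ref{lem.poly}, \ref{lem.core}(iii) and~\ref{lem.size}. On the other hand, $\EE\,c(u,K)\le\EE h+o(1)$ by Lemma~\ref{lem.cost}. Writing $x_i$ for the value of $x$ on $V_i$, we conclude that
\begin{equation}\label{eq.stable}
\sum_in_i(x_i-\delta)^2=o(n)\qquad\text{and}\qquad\sum_{u\in Z}x(u)^2=o(n).
\end{equation}
By the Cauchy--Schwarz inequality, $\lambda=\delta^2(n-|Z|)/n+o(1)$. Hence $|Z|=o(n)$.

If $n_i\ge n/r$, then~\eqref{eq.stable} gives $x_i=\delta+o(1)$, and so $n_i\le(1-x_i)n=n/r+o(n)$. Thus every class has at most $n/r+o(n)$ vertices. Together they have $n-o(n)$ vertices, so $n_i=n/r+o(n)$ and $x_i=\delta+o(1)$ for all $i$. If the arcs from $V_i$ to another class $V_j$ were missing, we would have $x_i\le1-2/r+o(1)$. So all these arcs are present.

Now let $v\in Z$. Suppose that $v$ receives no arc from exactly $k$ of the classes $V_i$, and sends no arc to exactly $l$ of them. Then $3\le k+l\le r$ by Lemma~\ref{lem.core}(iii). Inequality~\eqref{eq.degree} for $v$ becomes
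\[
\Bigl(1-\frac lr\Bigr)^2+2\delta\Bigl(1-\frac kr\Bigr)\ge3\delta^2-o(1).
\]
For large $n$ this means that the integer
\[
(r-l)^2+2(r-1)(r-k)-3(r-1)^2
\]
is nonnegative. It is decreasing in $k$ and in $l$. At $(k,l)=(0,3),(1,2),(2,1),(3,0)$ it equals $6-2r$, $3-2r$, $2-2r$ and $3-2r$, respectively. So the only possibility is $r=3$ and $(k,l)=(0,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The digraph $T_r(n)$ is $F$-free, and $T_3^+(n)$ is $F$-free if $F$ has no sink. By Lemma~\ref{lem.symm}, it suffices to identify the symmetrized extremal digraph $G$.

Suppose that $r\ge4$, or that $r=3$ and $F$ has a sink. Then $Z$ is empty. In the first case this is part of Proposition~\ref{prop.structure}. In the second, a vertex of $Z$ together with $K$ would span a copy of $F$. So $G$ is a complete $r$-partite digraph, and it is $T_r(n)$ by Lemma~\ref{lem.balance}.

It remains to treat the case where $r=3$ and $F$ has no sink. Put $e_i=n_i-n/3$ and $\sigma=e_1^2+e_2^2+e_3^2$. Then $e_i=o(n)$ and $|Z|=-(e_1+e_2+e_3)$, so $|Z|^2\le3\sigma$. The class $V_i$ contributes exactly $f(n_i)$ to $q(G)$, and $Z$ contributes at most $|Z|^3=o(n)\,\sigma$. By~\eqref{eq.expand},
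\[
q(G)=\frac{4n^3}9-(1+o(1))\,n\sigma .
\]
Let $\rho$ be the residue of $n$ modulo $3$. The digraph named in the theorem has $q=4n^3/9-\rho(3n+1)/9$. Since $G$ is extremal and $9\sigma$ is an integer, we get $\sigma\le\rho/3$ for large $n$.

If $\rho=0$, this forces all $e_i=0$. If $\rho=1$, it forces all $e_i=-\frac13$, so $|Z|=1$. If $\rho=2$, then one of the $e_i$ is at most $-\frac23$, because their sum is nonpositive. So they equal $\frac13,\frac13,-\frac23$ in some order, and $Z$ is empty. In each case $G$ is the stated digraph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.alln}]
Let $G$ be an $F$-free digraph on $n$ vertices, and replace each vertex by $t$ twins. The result is $F$-free and has degree-square sum $t^3q(G)$. By Theorem~\ref{thm.main}, this is at most $((1-1/r)^2+o(1))(tn)^3$ as $t\to\infty$. Hence $q(G)\le(1-1/r)^2n^3$. If $r\mid n$, then $T_r(n)$ attains the bound.
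\end{proof}

\section{Larger exponents}\label{sec.exponents}

The exceptional case of Theorem~\ref{thm.main} is a boundary effect. Sinks become useful at the leading order as soon as $p>r-1$, and for $r=3$ the exponent $2$ lies exactly at this threshold.

\begin{proposition}
Let $F$ be a tournament on $r+1$ vertices with no sink, and let $p>r-1$. Then
\[
\liminf_{n\to\infty}\frac{\ex_p(n,F)}{n^{p+1}}>\Bigl(1-\frac1r\Bigr)^p .
\]
\end{proposition}

\begin{proof}
The function $t(1-t)^p$ has its unique maximum on $[0,1]$ at $t_0=1/(p+1)$, and $t_0<1/r$. Take $r$ independent sets of size $\lfloor t_0n\rfloor$, each sending arcs to all vertices outside it, and make the remaining vertices sinks. This digraph is $F$-free, and $q_p/n^{p+1}$ tends to $rt_0(1-t_0)^p>(1-1/r)^p$.
\end{proof}

For $R_4$, the argument of Section~\ref{sec.r4} determines the density for all $p\ge2$. It is approached by chains of complete tripartite blocks whose sizes decrease geometrically.

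\begin{proposition}
For every real $p\ge2$,
\[
\lim_{n\to\infty}\frac{\ex_p(n,R_4)}{n^{p+1}}=\sup_{0<t\le1/(p+1)}\frac{3t(1-t)^p}{1-(1-3t)^{p+1}} .
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the supremum. We show by induction that $\ex_p(n,R_4)\le\Lambda n^{p+1}$ for all $n$. Apply Lemma~\ref{lem.first} to a symmetrized extremal digraph, and let the classes in $U$ have sizes $t_1n,t_2n,t_3n$. Then
\[
\frac{\ex_p(n,R_4)}{n^{p+1}}\le\sum_it_i(1-t_i)^p+\Lambda(1-t_1-t_2-t_3)^{p+1}.
\]
Replacing each $t_i$ by $\min\{t_i,1/(p+1)\}$ does not decrease the right-hand side. Neither does then replacing all three by their mean $t>0$, because $t(1-t)^p$ is concave on $[0,1/(p+1)]$. The resulting value is at most $\Lambda$, by the definition of $\Lambda$.

For the lower bound, fix $0<t\le1/(p+1)$. Take three independent sets of size $\lfloor tn\rfloor$, each sending arcs to all vertices outside it, and place an extremal digraph on the remaining vertices. The result is $R_4$-free, since $R_4$ is strongly connected. So $L=\liminf_n\ex_p(n,R_4)/n^{p+1}$ satisfies $L\ge3t(1-t)^p+(1-3t)^{p+1}L$. Taking the supremum over $t$ gives $L\ge\Lambda$.
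\end{proof}

\end{document}
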